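\documentclass{amsart}

\usepackage{amsmath}
\usepackage[round]{natbib}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[A saturation theorem for Kronecker products]{A saturation theorem for the Kronecker products of two arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Newton polytope of the Kronecker product $s_{N\mu}\ast s_{N\nu}$ is $N$ times that of $s_\mu\ast s_\nu$, for all partitions $\mu$, $\nu$ and in any number of variables. The Kronecker coefficients at its vertices are shown to be dimensions of spaces of semi--invariants of quivers. They are therefore saturated, and their stretching functions are polynomials. The same holds at every vertex with distinct parts of the moment polytope of $s_\mu\ast s_\nu$.

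As an application, any convex symmetric function of a bipartite quantum state with given rational marginal spectra is maximized at a spectrum with the same denominator. We also show that saturation does not extend from the vertices to the edges. This disproves a conjecture of Monical, Tokcan and Yong.
\end{abstract}

\maketitle

\section*{Introduction}

Given two irreducible representations of a reductive group, which irreducible representations occur in their tensor product? For the general linear group the answer is governed by the saturation theorem of \citet{KT}: a Littlewood--Richardson coefficient $c_{\mu\nu}^\lambda$ is positive as soon as one of its stretchings $c_{N\mu,N\nu}^{N\lambda}$ is. The question is thereby reduced to linear inequalities. \citet{DW00} extended this theorem to the semi--invariants of quivers.

For the symmetric group the multiplicities are the Kronecker coefficients $g_{\mu\nu}^\lambda$. Positive rules for them exist when one of the shapes is a hook \citep{Blasiak} and, since very recently, when one of them has two rows \citep{Forests}. Saturation fails for them, and the substitutes proposed for it have fared badly. \citet{GCT6} conjectured one for the needs of Geometric Complexity Theory. It was refuted by \citet{BOR08,BOR09}, by means of their quasipolynomial formulas for two two--row shapes. Kirillov and Klyachko conjectured saturation for the reduced Kronecker coefficients, and this was refuted by \citet{PP}. Moreover, \citet{IMW} proved that the positivity of $g_{\mu\nu}^\lambda$ is NP--hard to decide.

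Another substitute was proposed by \citet{MTY}. They conjectured that the Kronecker product $s_\mu\ast s_\nu=\sum_\lambda g_{\mu\nu}^\lambda s_\lambda$, in any number of variables, has a \emph{saturated Newton polytope}. This means that every integral point of its Newton polytope is the exponent of one of its monomials. \citet{PZ} proved special cases by means of the Horn inequalities.

In this article we establish a form of saturation that holds for all Kronecker products, with no restriction on the shapes and no error term. Fix $\mu$ and $\nu$. The points $\lambda$ such that $g_{N\mu,N\nu}^{N\lambda}>0$ for some $N$ fill a polytope. We show that its vertices with distinct parts, and those of its vertices that are extreme for the Newton polytope, are partitions that already occur for $N=1$ (Theorem~\ref{thm:main}). In particular the Newton polytope of a Kronecker product commutes with stretching. This statement contains the theorem of Knutson and Tao (Remark~\ref{rem:KT}). It also shows that an optimal constituent of $s_\mu\ast s_\nu$, for any linear objective that respects the dominance order, can be found in polynomial time.

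Vertices of this kind have been studied before. The largest first part of a constituent was determined by \citet{Dvir}, and the multiplicities of the constituents that are maximal for dominance were described by \citet{AV}. Families of faces of the Kronecker cone that carry Littlewood--Richardson coefficients were found by \citet{Manivel} and \citet{Res19}. To our knowledge, saturation for arbitrary $\mu$ and $\nu$ had not been obtained. Our proof reduces it to the theorem of Derksen and Weyman.

We then show that the result is sharp. On an edge of the Newton polytope, in four variables, there can be arbitrarily long runs of missing monomials (Theorem~\ref{thm:edge}). The conjecture of Monical, Tokcan and Yong is thus false. We do not obtain a positive rule for arbitrary Kronecker coefficients, and the conjecture remains open in three variables.

\section{Two polytopes attached to a Kronecker product}\label{sec:polytopes}

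Let us state the results precisely. Throughout, $\mu$ and $\nu$ are partitions of $n\geq1$ and $k$ is a positive integer. Partitions of length at most $k$ are regarded as points of $\RR^k$.

\begin{definition}\label{def}
The \emph{moment polytope} $\Delta_k(\mu,\nu)\subset\RR^k$ is the convex hull of the points $\kappa/N$, where $N\geq1$ and $\kappa$ is a partition of length at most $k$ with $g_{N\mu,N\nu}^{\kappa}>0$. Let $\Pi_k(\mu,\nu)$ be the convex hull of the images of $\Delta_k(\mu,\nu)$ under all permutations of the coordinates.

A point of $\Delta_k(\mu,\nu)$ is \emph{extremal} if
\begin{itemize}
\item[(a)] it is a vertex of $\Pi_k(\mu,\nu)$, or
\item[(b)] it is a vertex of $\Delta_k(\mu,\nu)$ and its nonzero coordinates are distinct.
\end{itemize}
\end{definition}

The triples of partitions of bounded lengths with nonzero Kronecker coefficient form a finitely generated semigroup \citep{CHM}. Hence both sets are rational polytopes, possibly empty, and they are multiplied by $N$ when $\mu$ and $\nu$ are. A rational point $\lambda$ lies in $\Delta_k(\mu,\nu)$ if and only if $g_{N\mu,N\nu}^{N\lambda}>0$ for some $N$.

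The Newton polytope of $s_\kappa(x_1,\ldots,x_k)$ is the convex hull of the permutations of $\kappa$. Therefore $\Pi_k(\mu,\nu)$ is also the convex hull of the points $\alpha/N$ such that $x^\alpha$ occurs in $s_{N\mu}\ast s_{N\nu}$. Each of its vertices is a permutation of an extremal point of type (a).

Recall that a quiver $Q$ and a dimension vector $\beta$ define a space of representations, acted on by a product of general linear groups. We write $\SI(Q,\beta)_\sigma$ for the space of polynomial semi--invariants of weight $\sigma$. A quiver is \emph{acyclic} if it has no oriented cycle.

\begin{theorem}\label{thm:main}
Let $\lambda$ be an extremal point of $\Delta_k(\mu,\nu)$. Then $\lambda$ has integral coordinates and $g_{\mu\nu}^\lambda>0$. Moreover, there exist an acyclic quiver $Q$, a dimension vector $\beta$ and a weight $\sigma$ such that
\[
g_{N\mu,N\nu}^{N\lambda}=\dim\SI(Q,\beta)_{N\sigma}\qquad\text{for all }N\geq1.
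\]
\end{theorem}

Applying the theorem to $N\mu$ and $N\nu$ gives the following.

\begin{corollary}\label{cor:newton}
For all $N\geq1$, the Newton polytope of $(s_{N\mu}\ast s_{N\nu})(x_1,\ldots,x_k)$ is $N\,\Pi_k(\mu,\nu)$.
\end{corollary}

\begin{remark}\label{rem:KT}
Let $\alpha$, $\beta$, $\gamma$ be partitions with $|\gamma|=|\alpha|+|\beta|$. Choose $\mu$ and $\nu$, with intersection $\rho$, so that $\mu/\rho$ is a translate of $\gamma$, and $\nu/\rho$ consists of translates of $\alpha$ and $\beta$ with no common row or column. No power of $x_1$ higher than $N|\rho|$ occurs in $(s_{N\mu}\ast s_{N\nu})(x_1,x_2)$, and the coefficient of $x_1^{N|\rho|}x_2^{N|\gamma|}$ is $c_{N\alpha,N\beta}^{N\gamma}$ (see Formula~\eqref{eq:LR} below). So the case $k=2$ of Corollary~\ref{cor:newton} implies the saturation of the Littlewood--Richardson coefficients. This is not a new proof of it, since we use \citet{DW00}.
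\end{remark}

The hypothesis on the parts cannot be dropped from (b). Indeed $(1,1)$ is a vertex of $\Delta_2((1,1),(1,1))$, and $g_{(1,1)(1,1)}^{(1,1)}=0$. Nor can vertices be replaced with edges.

\begin{theorem}\label{thm:edge}
For every $d\geq5$ there exist partitions $\mu$, $\nu$ and $\lambda^{(0)}$ with the following properties. The points
\[
\lambda^{(j)}=\lambda^{(0)}+j\,(1,-3,1,1),\qquad j=0,\ldots,d,
\]
are the integral points of an edge of $\Pi_4(\mu,\nu)$, and they are partitions. The coefficient of $x^{\lambda^{(j)}}$ in $s_\mu\ast s_\nu$ equals $g_{\mu\nu}^{\lambda^{(j)}}$, and
\[
\sum_{j=0}^d g_{\mu\nu}^{\lambda^{(j)}}\,s^j=(1+s)^3+s^d.
\]
In particular, the Newton polytope of $(s_\mu\ast s_\nu)(x_1,\ldots,x_k)$ is not saturated for any $k\geq4$.
\end{theorem}

\section{Kempf's Theorem and reduction to fixed points}\label{sec:kempf}

In this section we show that the semi--invariants whose weight is an extreme point can be computed on the fixed space of a torus. Reductions of this type, on faces of moment polytopes, go back to \citet{Brion}, \citet{Roth} and \citet{Res21}. We need a version that covers weights on the walls of the Weyl chamber and that can be iterated, so we give a complete proof.

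Let $G$ be a connected complex reductive group acting linearly on a vector space $E$. Characters of $G$ are written additively. For a character $\theta$ set
\[
\CC[E]^G_\theta=\{f\in\CC[E]\;|\;f(gx)=\theta(g)f(x)\text{ for all }g\in G,\ x\in E\}.
\]
A rational character $\theta$ is \emph{effective} if $\CC[E]^G_{N\theta}\neq0$ for some $N\geq1$ such that $N\theta$ is a character. The effective rational characters form a convex cone, because $\CC[E]$ is a domain.

For a torus or a cocharacter $S$ of $G$, let $E^S$ be its fixed space and $G^S$ its centralizer, which is connected and reductive. For a cocharacter $\tau$, let $P(\tau)$ be the associated parabolic subgroup. Let $E_\tau^+$ be the space of the $x$ such that $\lim_{t\to0}\tau(t)x$ exists. If some $f\in\CC[E]^G_\theta$ is nonzero at a point of $E^+_\tau$, then $\pair{\theta}{\tau}\geq0$.

Fix a maximal torus of $G$ and a rational scalar product on its cocharacters that is invariant under the Weyl group. This gives a conjugation--invariant norm on all cocharacters of $G$.

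\begin{theorem}[\citet{Kempf}]\label{thm:kempf}
Let $\theta'$ be a rational character that is not effective, and let $x\in E$. On the set of the nontrivial cocharacters $\tau$ with $x\in E^+_\tau$, the ratio $\pair{\theta'}{\tau}/\|\tau\|$ attains a minimum, and this minimum is negative. All the minimizers have the same parabolic subgroup $P(\tau)$.
\end{theorem}

This is Theorem 3.4 of Kempf, applied to the point $(x,1)$ and the closed subset $E\times\{0\}$ of $E\times\CC$, where $G$ acts on $\CC$ by a negative multiple of $\theta'$. See also \citet{Hoskins}. The minimizers are called \emph{optimal} for $x$.

\begin{lemma}\label{lemma:step}
Let $\theta$ and $\eta$ be rational characters. Assume that $\theta$ is effective and that $\theta+\varepsilon\eta$ is not effective for any rational $\varepsilon>0$. Then there is a cocharacter $\tau$ with $\pair{\theta}{\tau}=0$ and $\pair{\eta}{\tau}<0$ such that, for every character $\chi$ of $G$, the restriction map
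\[
\CC[E]^G_\chi\longrightarrow\CC[E^\tau]^{G^\tau}_\chi
\]
is surjective. It is bijective when $\pair{\chi}{\tau}=0$.
\end{lemma}

\begin{proof}
\emph{Choice of $\tau$.} Use the scalar product to identify the characters and cocharacters of the maximal torus. For each set $I$ of weights of $E$, let $K_I$ be the polyhedral cone of the real cocharacters that are nonnegative on $I$. Let $p_I(\varepsilon)$ be the point of $K_I$ nearest to $-\theta-\varepsilon\eta$. It satisfies
\begin{equation}\label{eq:nearest}
\pair{\theta+\varepsilon\eta}{p_I(\varepsilon)}=-\|p_I(\varepsilon)\|^2 .
\end{equation}
If $\theta+\varepsilon\eta$ takes negative values on $K_I$, then the ratio of Theorem~\ref{thm:kempf} is minimal on $K_I\setminus\{0\}$ exactly along the ray through $p_I(\varepsilon)$.

Consider the finitely many $I$ such that $\theta\geq0$ on $K_I$. For them $p_I(0)=0$, and $p_I$ is continuous and piecewise linear. So there are a rational $\varepsilon_0>0$ and vectors $q_I$ with $p_I(\varepsilon)=\varepsilon q_I$ for $0\leq\varepsilon\leq\varepsilon_0$. Comparing the coefficients of $\varepsilon$ and $\varepsilon^2$ in \eqref{eq:nearest} gives
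\[
\pair{\theta}{q_I}=0,\qquad\pair{\eta}{q_I}=-\|q_I\|^2.
\]

Apply Theorem~\ref{thm:kempf} to $\theta'=\theta+\varepsilon_0\eta$. Let $\Omega$ be the set where a nonzero semi--invariant of weight $N\theta$ does not vanish. It is open, dense and $G$--stable. Let $x\in\Omega$. After translating $x$ by an element of $G$, an optimal cocharacter for $x$ lies in the maximal torus. Let $I$ be the set of weights that then occur in $x$. The integral points of $K_I$ are the cocharacters of the torus that have a limit at $x$. Hence $\theta\geq0$ on $K_I$, and the optimal cocharacter is a positive multiple of $q_I$.

There are finitely many $q_I$, and $E$ is irreducible. So there are a cocharacter $\tau$, with $\pair{\theta}{\tau}=0$ and $\pair{\eta}{\tau}<0$, and a dense subset $D\subset E$, such that every point of $D$ has an optimal cocharacter conjugate to $\tau$.

\emph{A birational map.} Set $P=P(\tau)$ and consider the proper morphism
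\[
\pi:\;G\times^PE^+_\tau\longrightarrow E,\qquad[g,y]\mapsto gy.
\]
Its fiber over $x$ is the set of the cosets $gP$ such that $g\tau g^{-1}$ has a limit at $x$. All conjugates of $\tau$ have the same norm and the same pairing with $\theta'$. So if $x\in D$, the fiber is nonempty and each such $g\tau g^{-1}$ is optimal for $x$. By Theorem~\ref{thm:kempf}, the subgroup $gPg^{-1}$ depends only on $x$. Since $P$ is its own normalizer, the fiber is a single point.

Thus $\pi$ is a proper morphism of irreducible complex varieties with one--point fibers over a dense set. It is therefore surjective and birational. As $E$ is normal, every regular function on $G\times^PE^+_\tau$ is the pullback of a polynomial on $E$.

\emph{Restriction.} For $y\in E^+_\tau$ and $p\in P$ set
\[
y_0=\lim_{t\to0}\tau(t)y\in E^\tau,\qquad p_0=\lim_{t\to0}\tau(t)p\tau(t)^{-1}\in G^\tau.
\]
Then $(py)_0=p_0y_0$ and $\chi(p)=\chi(p_0)$. Hence for $f_0\in\CC[E^\tau]^{G^\tau}_\chi$, the formula $[g,y]\mapsto\chi(g)f_0(y_0)$ defines a regular function on $G\times^PE_\tau^+$. It descends to an element of $\CC[E]^G_\chi$ whose restriction is $f_0$. This proves surjectivity.

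If $\pair{\chi}{\tau}=0$, every $f\in\CC[E]^G_\chi$ satisfies $f(gy)=\chi(g)f(y_0)$ for $y\in E^+_\tau$. Since $\pi$ is surjective, $f$ is determined by its restriction.
\end{proof}

\begin{proposition}\label{prop:torus}
Let $\Theta$ be a vector space of rational characters of $G$. Let $\theta$ be an extreme point of the set of the effective elements of $\theta+\Theta$. Then there is a torus $S\subset G$ such that:
\begin{itemize}
\item[(i)] $\theta$ vanishes on $S$, and no nonzero element of $\Theta$ does.
\item[(ii)] Restriction is an isomorphism from $\CC[E]^G_{N\theta}$ onto $\CC[E^S]^{G^S}_{N\theta}$ whenever $N\theta$ is a character.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that we have a torus $S$ on which $\theta$ vanishes, such that the restriction $\CC[E]^G_\chi\to\CC[E^S]^{G^S}_\chi$ is surjective for all characters $\chi$ of $G$, and bijective for $\chi=N\theta$. The trivial torus is an example. If no nonzero element of $\Theta$ vanishes on $S$, we are done.

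Otherwise let $\eta\in\Theta$ be such an element. Since $\theta$ is extreme, we may assume, after changing the sign of $\eta$, that $\theta+\varepsilon\eta$ is not effective for any rational $\varepsilon>0$. By surjectivity the same is true for the action of $G^S$ on $E^S$. By bijectivity $\theta$ is effective for this action. Lemma~\ref{lemma:step} then provides a cocharacter $\tau$ of $G^S$.

The torus generated by $S$ and $\tau$ has again the properties assumed of $S$, and $\eta$ does not vanish on it. So the subspace of $\Theta$ that vanishes on the torus has become smaller, and the process stops.
\end{proof}

\section{From Kronecker coefficients to semi--invariants of quivers}\label{sec:quivers}

We now prove Theorem~\ref{thm:main}. It rests on the following result.

\begin{theorem}[\citet{DW00}]\label{thm:DW}
Let $Q$ be an acyclic quiver, $\beta$ a dimension vector and $\sigma$ a weight. If $\SI(Q,\beta)_{N\sigma}\neq0$ for some $N\geq1$, then $\SI(Q,\beta)_\sigma\neq0$.
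\end{theorem}

We first realize $s_\mu\ast s_\nu$ on the flagged Kronecker quiver, as in \citet{Fei}. For a vector space $V$ of dimension $m$, let $F(V)$ be the space of the sequences of linear maps
\[
\CC^1\to\CC^2\to\cdots\to\CC^m\to V.
\]
It is acted on by $GL(V)$ and by $L_m=GL_1\times\cdots\times GL_m$. Let $\delta_j$ be the character $\det(g_{j-1})/\det(g_j)$ of $L_m$, with $\det(g_0)=1$.

Let $\kappa\in\ZZ^m$. By Cauchy's formula, the $L_m$--semi--invariants of weight $\sum\kappa_j\delta_j$ on $F(V)$ form the Schur module $S_\kappa V^*$ if $\kappa$ is a partition, and are zero otherwise. They are spanned by products of minors. Each product has, for every $j$, exactly $\kappa_j-\kappa_{j+1}$ factors that are maximal minors of the composite map $\CC^j\to V$. Here $\kappa_{m+1}=0$.

Let $A$, $B$, $W$ be vector spaces of dimensions $a=\ell(\mu)$, $b=\ell(\nu)$ and $k$. Set
\[
E=F(A)\oplus(A\otimes B\otimes W)^*\oplus F(B),\qquad G=L_a\times GL(A)\times GL(B)\times L_b.
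\]
Let $\sigma$ be the character of $G$ that is $\sum\mu_j\delta_j$ on $L_a$, $\sum\nu_j\delta_j$ on $L_b$, and trivial on the other two factors. The $GL(A)\times GL(B)\times GL(W)$--module $\Sym(A\otimes B\otimes W)$ has the Kronecker coefficients as multiplicities. So, as $GL(W)$--modules,
\begin{equation}\label{eq:model}
\CC[E]^G_{N\sigma}\cong\bigoplus_{\ell(\kappa)\leq k}g_{N\mu,N\nu}^\kappa\,S_\kappa W.
\end{equation}

Choose a basis of $W$ and transpose the maps in $F(B)$. Then $E$ is the space of representations of the acyclic quiver
\begin{equation}\label{eq:quiver}
\CC^1\to\cdots\to\CC^a\to A\;\overset{k\text{ arrows}}{\Longrightarrow}\;B^*\to(\CC^b)^*\to\cdots\to(\CC^1)^*,
\end{equation}
and $G$ is its group of base changes. The diagonal torus $T\subset GL(W)$ multiplies the $i$--th central arrow by a character $\epsilon_i$, which is the opposite of the weight of the $i$--th basis vector. For $\alpha\in\QQ^k$ set $\theta_\alpha=\sigma+\sum\alpha_i\epsilon_i$. When $N\alpha$ is integral, the dimension of $\CC[E]^{G\times T}_{N\theta_\alpha}$ is the coefficient of $x^{N\alpha}$ in $s_{N\mu}\ast s_{N\nu}$.

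Let $\lambda$ be extremal. In case (b) we replace $k$ with the length of $\lambda$, which replaces $\Delta_k(\mu,\nu)$ with one of its faces. We can thus assume in this case that $\lambda_1>\cdots>\lambda_k>0$.

\begin{lemma}\label{lemma:abelian}
There is a torus $S\subset G\times T$ that projects onto $T$, on which $\theta_\lambda$ vanishes, and such that
\[
g_{N\mu,N\nu}^{N\lambda}=\dim\CC[E^S]^{G^S\times T}_{N\theta_\lambda}\qquad\text{whenever $N\lambda$ is integral.}
\]
Here $G^S$ is the centralizer of the image of $S$ in $G$.
\end{lemma}

\begin{proof}
\emph{Case (a).} The character $\theta_\alpha$ of $G\times T$ is effective if and only if $\alpha\in\Pi_k(\mu,\nu)$. Apply Proposition~\ref{prop:torus} to $\theta_\lambda$, with $\Theta$ spanned by the $\epsilon_i$. By (i), the torus $S$ projects onto $T$. By (ii), the right--hand side of the formula is the coefficient of $x^{N\lambda}$ in $s_{N\mu}\ast s_{N\nu}$.

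Suppose that this monomial occurs in a constituent $s_\kappa$. Then $N\lambda$ is a convex combination of the permutations of $\kappa$, and they all lie in $N\,\Pi_k(\mu,\nu)$. As $\lambda$ is a vertex, $\kappa=N\lambda$. So the coefficient is $g_{N\mu,N\nu}^{N\lambda}$.

\emph{Case (b).} Let $\widehat G=G\times GL(W)\times L_k$ act on $\widehat E=E\oplus F(W)$. Set $\widehat\theta_\alpha=\sigma+\sum\alpha_j\delta_j$, where the $\delta_j$ are now the characters of the last factor. By \eqref{eq:model}, the semi--invariants of weight $N\widehat\theta_\alpha$ form a space of dimension $g_{N\mu,N\nu}^{N\alpha}$ if $N\alpha$ is a partition, and are zero otherwise. So $\widehat\theta_\alpha$ is effective if and only if $\alpha\in\Delta_k(\mu,\nu)$. Proposition~\ref{prop:torus} gives a torus $\widehat S\subset\widehat G$ on which $\widehat\theta_\lambda$ vanishes and $\delta_1,\ldots,\delta_k$ are linearly independent.

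Some semi--invariant of weight $N\widehat\theta_\lambda$ is nonzero at a point of $\widehat E^{\widehat S}$. Let $\psi\in F(W)^{\widehat S}$ be the second component of this point. Since $\lambda_j>\lambda_{j+1}$ for all $j$, the description by minors shows that all the composite maps $\CC^j\to W$ of $\psi$ are injective. They are $\widehat S$--equivariant, so their images form an $\widehat S$--stable complete flag. The torus acts on the $j$--th quotient of this flag by $-\delta_j$.

These $k$ characters are independent. After conjugating by an element of $GL(W)$, we can therefore assume that $\widehat S$ projects onto $T$, and that $\epsilon_j=\delta_j$ on $\widehat S$. Let $S$ be the image of $\widehat S$ in $G\times T$. Then $\theta_\lambda$ vanishes on $S$, and
\[
\widehat E^{\widehat S}=E^S\oplus F(W)^{\widehat S},\qquad
\widehat G^{\widehat S}=G^S\times T\times L_k^{\widehat S}.
\]

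Each $\CC^j$ is a sum of $j$ lines with distinct weights under $\widehat S$. So $L_k^{\widehat S}$ is a torus, and the points of $F(W)^{\widehat S}$ are sequences of diagonal maps. The sequences of injective maps form a dense orbit of $L_k^{\widehat S}$. Hence the $L_k^{\widehat S}$--semi--invariants of weight $N\sum\lambda_j\delta_j$ on $F(W)^{\widehat S}$ form a space of dimension at most one. This space is not zero, since it contains a product of minors that does not vanish at $\psi$.

Now $\widehat S$ acts trivially on $F(W)^{\widehat S}$ and projects onto $T$. So the weight of this line under $T$ is $-N\sum\lambda_j\epsilon_j$. Multiplication by a generator of the line therefore identifies $\CC[E^S]^{G^S\times T}_{N\theta_\lambda}$ with the space of the $\widehat G^{\widehat S}$--semi--invariants of weight $N\widehat\theta_\lambda$ on $\widehat E^{\widehat S}$. By (ii), this last space has dimension $g_{N\mu,N\nu}^{N\lambda}$.
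\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be as in Lemma~\ref{lemma:abelian}. Decompose the space $V_v$ at each vertex $v$ of \eqref{eq:quiver} into weight spaces $V_{v,\chi}$ under $S$. For an arrow $e:v\to w$, let $\chi_e$ be the character by which $S$ scales it through $T$. This is $\epsilon_i$ for the $i$--th central arrow and zero for the arrows of the two arms. Then
\[
E^S=\bigoplus_{e:v\to w}\;\bigoplus_\chi\Hom(V_{v,\chi},V_{w,\chi-\chi_e}),\qquad
G^S=\prod_{v,\chi}GL(V_{v,\chi}).
\]
So $E^S$ is the space of representations of a quiver $Q$, whose vertices are the pairs $(v,\chi)$ with $V_{v,\chi}\neq0$, and $G^S$ is its group of base changes. (These are the covering quivers used for torus localization by \citet{Weist}.) The quiver $Q$ maps to the acyclic quiver \eqref{eq:quiver}, so it is acyclic. Let $\beta$ be the dimension vector, and keep the name $\sigma$ for the restriction of $\sigma$ to $G^S$.

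The torus $T$ acts on $\SI(Q,\beta)_{N\sigma}=\CC[E^S]^{G^S}_{N\sigma}$. Let $f$ be a nonzero element of weight $\sum\alpha_i\epsilon_i$, with $\alpha\in\ZZ^k$. Since $S$ acts trivially on $E^S$, the character $N\sigma+\sum\alpha_i\epsilon_i$ vanishes on $S$. So does $N\theta_\lambda$. As $S$ projects onto $T$, it follows that $\alpha=N\lambda$. Together with Lemma~\ref{lemma:abelian}, this gives
\[
\dim\SI(Q,\beta)_{N\sigma}=
\begin{cases}
g_{N\mu,N\nu}^{N\lambda}&\text{if $N\lambda$ is integral,}\\
0&\text{otherwise.}
\end{cases}
\]
This number is positive for some $N$, because $\lambda$ is a rational point of $\Delta_k(\mu,\nu)$. By Theorem~\ref{thm:DW} it is positive for $N=1$. Hence $\lambda$ is integral and $g_{\mu\nu}^\lambda>0$.
\end{proof}

\section{The extremal constituents of a Kronecker product}\label{sec:applications}

For an acyclic quiver with $\SI(Q,\beta)_\sigma\neq0$, the dimension of $\SI(Q,\beta)_{N\sigma}$ is a polynomial in $N$ \citep{DW02}. This polynomial is identically $1$ when its value at $N=1$ is $1$ \citep{DW11}. So the periodic behavior found by \citet{BOR08} never occurs at an extremal point.

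\begin{corollary}
If $\lambda$ is extremal, the stretching function $N\mapsto g_{N\mu,N\nu}^{N\lambda}$ is a polynomial, positive for all $N\geq1$. If moreover $g_{\mu\nu}^\lambda=1$, it is constant.
\end{corollary}

Next we optimize over the constituents. The case $z=(1,0,\ldots,0)$ below is the problem solved by \citet{Dvir}, when $k$ is large. The vectors $z=(1,\ldots,1,0,\ldots,0)$ give the largest value of each partial sum $\lambda_1+\cdots+\lambda_r$.

\begin{corollary}
There is a deterministic polynomial--time algorithm for the following problem. The input consists of $\mu$, $\nu$ and integers $z_1\geq\cdots\geq z_k$, all written in binary. The output is a partition $\lambda$ that maximizes $\sum z_i\lambda_i$ subject to $\ell(\lambda)\leq k$ and $g_{\mu\nu}^\lambda>0$, or the answer that there is none.
\end{corollary}

\begin{proof}
The coefficient of $x^\alpha$ in $s_\mu\ast s_\nu$ is
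\begin{equation}\label{eq:LR}
\sum_{\rho^1\vdash\alpha_1,\ldots,\rho^k\vdash\alpha_k}c^\mu_{\rho^1,\ldots,\rho^k}\;c^\nu_{\rho^1,\ldots,\rho^k},
\end{equation}
where $c^\mu_{\rho^1,\ldots,\rho^k}$ is the coefficient of $s_\mu$ in $s_{\rho^1}\cdots s_{\rho^k}$. Each factor counts chains of $k-1$ integral hives \citep{KT}. So \eqref{eq:LR} counts the integral solutions of a system of linear inequalities of polynomial size, homogeneous in $(\mu,\nu,\alpha)$ and the unknowns. The values of $\alpha$ for which this system has a real solution form $\Pi_k(\mu,\nu)$.

By linear programming, find the lexicographically largest point of $\Pi_k(\mu,\nu)$ among those that maximize $\sum z_i\alpha_i$. It is a vertex. It is weakly decreasing, since sorting a point decreases neither the objective nor its lexicographic rank. So it is extremal, and it is a constituent by Theorem~\ref{thm:main}. It is optimal because all constituents of length at most $k$ lie in $\Pi_k(\mu,\nu)$.
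\end{proof}

The vertices of a transportation polytope with integral margins are integral. Theorem~\ref{thm:main} gives a quantum counterpart of this fact.

\begin{corollary}
Let $a\geq\ell(\mu)$ and $b\geq\ell(\nu)$. Let $\Phi$ be a convex symmetric function of probability vectors of length $ab$. Consider the density matrices on $\CC^a\otimes\CC^b$ whose two marginals have spectra $\mu/n$ and $\nu/n$. The maximum of $\Phi$ over their spectra is
\[
\max\{\Phi(\lambda/n)\;|\;g_{\mu\nu}^\lambda>0\}.
\]
In particular, the least entropy of such a state is attained at a spectrum with denominator $n$.
\end{corollary}

\begin{proof}
The ordered spectra of these density matrices form $\frac1n\Delta_{ab}(\mu,\nu)$ \citep{Klyachko,CHM}. The maximum of $\Phi$ on the larger polytope $\frac1n\Pi_{ab}(\mu,\nu)$ is attained at a vertex, which can be taken weakly decreasing by symmetry. By Theorem~\ref{thm:main} this vertex is $\lambda/n$ for a constituent $\lambda$.
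\end{proof}

\begin{remark}
The theorem also applies to the reduced Kronecker coefficients. Let $\alpha$, $\beta$ be partitions, let $n>2(|\alpha|+|\beta|)$, and set $\mu=(n-|\alpha|,\alpha)$ and $\nu=(n-|\beta|,\beta)$. By the stability theorem of \citet{BOR11}, the coefficients of $s_{N\mu}\ast s_{N\nu}$ are the reduced coefficients $\overline g_{N\alpha,N\beta}^{\gamma}$, for every $N$. They vanish unless $|\gamma|\leq N(|\alpha|+|\beta|)$. So $\gamma\mapsto(n-|\gamma|,\gamma)$ identifies the polytope defined by the reduced coefficients with $\Delta_{k+1}(\mu,\nu)$, and the first coordinate is strictly the largest. The saturation conjectured by Kirillov and Klyachko therefore holds at every vertex $\gamma$ with distinct nonzero parts.
\end{remark}

\section{Kronecker coefficients along an edge}\label{sec:edge}

It remains to prove Theorem~\ref{thm:edge}. We fill a rectangular array according to the values of a sum $y+z_i$. This is the device of additive tableaux \citep{Manivel}, and a related one is used by \citet{IMW}. Here the ties between the sums are arranged so that they encode a directed graph.

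Let $Y$ be the set of the $3d$ integers $(d+3)p+q$, where $(p,q)$ runs over the integral points on the boundary of the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Set
\[
(z_1,z_2,z_3,z_4)=(d+3,\;0,\;-1,\;-d-2).
\]
These numbers correspond to the steps $(1,0)$, $(0,0)$, $(0,-1)$ and $(-1,1)$. Let $\mathcal G$ be the directed graph on $Y$ with an arc of \emph{color} $i$ from $y$ to $y+z_i$ whenever both lie in $Y$. A \emph{cycle cover} of $\mathcal G$ is a permutation of $Y$ that moves each vertex along an arc.

\begin{lemma}\label{lemma:covers}
In every cycle cover of $\mathcal G$, the colors $1$, $3$ and $4$ are used the same number $j$ of times. The sum of $s^j$ over all cycle covers is $(1+s)^3+s^d$.
\end{lemma}

\begin{proof}
The map $(p,q)\mapsto(d+3)p+q$ is injective for $-1\leq q\leq d+1$, so the arcs can be read in the plane. There is a loop at each vertex. There is the cycle that runs around the triangle, with $d$ arcs of each of the colors $1$, $3$, $4$. The only other arcs are the three chords
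\[
(1,0)\to(0,1),\qquad(d-1,1)\to(d-1,0),\qquad(0,d-1)\to(1,d-1).
\]
Each chord goes two steps backwards across a corner. Apart from loops, the two arcs that follow it are forced, and they close a triangle with one arc of each of the colors $1$, $3$, $4$. These three triangles are disjoint. So a cycle cover is either the long cycle, or a set of corner triangles completed with loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
For an integer $h$ let $m(h)$ be the number of elements of $Y$ smaller than $h$. Consider the array with rows indexed by $Y$, in decreasing order, with four columns, and with entries
\[
M_{y,i}=
\begin{cases}
m(y+z_i)+1&\text{if }i=2,\\
m(y+z_i)&\text{otherwise.}
\end{cases}
\]
Let $\mu$ be the decreasing rearrangement of its entries. Let $\nu$ be its sequence of row sums, which is weakly decreasing, and let $\lambda^{(0)}$ be its sequence of column sums.

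Let $B$ and $W$ have bases $(b_y)_{y\in Y}$ and $(w_1,\ldots,w_4)$. Grade $U=B\otimes W$ by $\deg(b_y\otimes w_i)=y+z_i$, and let $U_h$ be the component of degree $h$. Recall that
\[
S_\mu U=\bigoplus g_{\mu\kappa}^{\lambda}\;S_\kappa B\otimes S_\lambda W .
\]
The entries $M_{y,i}$ are weakly increasing with the degree. Those of degree $h$ all equal $m(h)$, except that one of them equals $m(h)+1$ when $h\in Y$. So $M$ is a highest weight of $S_\mu U$, for an ordering of the basis of $U$ by decreasing degree. The component of top degree of $S_\mu U$ is the irreducible module of $\prod_hGL(U_h)$ with this highest weight, namely
\begin{equation}\label{eq:top}
\bigotimes_h\det(U_h)^{m(h)}\otimes\bigotimes_{c\in Y}U_c .
\end{equation}
Its degree is $\sum\nu_yy+\pair{z}{\lambda^{(0)}}$.

A vector of weight $\nu$ for $GL(B)$ and of weight $\alpha$ for $GL(W)$ has degree $\sum\nu_yy+\pair{z}{\alpha}$. Hence every monomial $x^\alpha$ of $s_\mu\ast s_\nu$ satisfies $\pair{z}{\alpha}\leq\pair{z}{\lambda^{(0)}}$. If equality holds, the whole weight space of weight $(\nu,\alpha)$ lies in \eqref{eq:top}. The raising operators of $GL(B)$ and $GL(W)$ increase the degree, so they annihilate this weight space. Its dimension is therefore the coefficient of $x^\alpha$ in $s_\mu\ast s_\nu$. It is zero unless $\alpha$ is a partition, and then it is also $g_{\mu\nu}^\alpha$.

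A basis vector of \eqref{eq:top} is a choice, for each $c\in Y$, of a pair $(y,i)$ with $y+z_i=c$, that is, of an arc of $\mathcal G$ that ends at $c$. Choosing all the loops gives the weight $(\nu,\lambda^{(0)})$. So the weight for $GL(B)$ is $\nu$ exactly when each $y$ is chosen once, that is, when the arcs form a cycle cover. If this cover uses the colors $1$, $3$, $4$ each $j$ times, the weight for $GL(W)$ is $\lambda^{(0)}+j(1,-3,1,1)$.

By Lemma~\ref{lemma:covers}, the terms of $s_\mu\ast s_\nu$ that maximize $\pair{z}{\alpha}$ add up to
\[
x^{\lambda^{(0)}}\left((1+s)^3+s^d\right),\qquad s=x_1x_2^{-3}x_3x_4 .
\]
By Corollary~\ref{cor:newton}, the segment from $\lambda^{(0)}$ to $\lambda^{(d)}$ is an edge of $\Pi_4(\mu,\nu)$. Its endpoints are partitions, and hence so are all the $\lambda^{(j)}$.

Finally, the points $\lambda^{(j)}$ with $4\leq j<d$ lie in the Newton polytope for every $k\geq4$, and their monomials do not occur.
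\end{proof}

For $d=5$ the construction gives $z=(8,0,-1,-7)$,
\[
Y=\{0,1,2,3,4,5,8,12,16,19,24,26,32,33,40\},
\]
and the following partitions of $444$, where $\mu'$ is the conjugate of $\mu$:
\begin{align*}
\mu'&=(52,49,47,45,43,41,38,30,26,22,18,14,9,7,3),\\
\nu&=(57,52,50,46,42,38,34,30,22,18,15,13,11,9,7).
\end{align*}
The monomials of $s_\mu\ast s_\nu$ with exponents
\[
(155,111,102,76)\qquad\text{and}\qquad(157,105,104,78)
\]
both have coefficient $1$. The monomial at their midpoint $(156,108,103,77)$ does not occur.

\begin{thebibliography}{99}

\bibitem[Avella-Alaminos and Vallejo(2012)]{AV}
D.~Avella-Alaminos and E.~Vallejo.
Kronecker products and the RSK correspondence.
\emph{Discrete Math.} 312, 2012.

\bibitem[Blasiak(2017)]{Blasiak}
J.~Blasiak.
Kronecker coefficients for one hook shape.
\emph{S\'em. Lothar. Combin.} 77, 2017.

\bibitem[Briand et~al.(2008)]{BOR08}
E.~Briand, R.~Orellana and M.~Rosas.
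Quasipolynomial formulas for the Kronecker coefficients indexed by two two--row shapes (extended abstract).
arXiv preprint, 2008.

\bibitem[Briand et~al.(2009)]{BOR09}
E.~Briand, R.~Orellana and M.~Rosas.
Reduced Kronecker coefficients and counter--examples to Mulmuley's strong saturation conjecture SH.
\emph{Comput. Complexity} 18, 2009.

\bibitem[Briand et~al.(2011)]{BOR11}
E.~Briand, R.~Orellana and M.~Rosas.
The stability of the Kronecker product of Schur functions.
\emph{J. Algebra} 331, 2011.

\bibitem[Brion(1999)]{Brion}
M.~Brion.
On the general faces of the moment polytope.
\emph{Int. Math. Res. Not.}, 1999.

\bibitem[Christandl et~al.(2007)]{CHM}
M.~Christandl, A.~W. Harrow and G.~Mitchison.
Nonzero Kronecker coefficients and what they tell us about spectra.
\emph{Comm. Math. Phys.} 270, 2007.

\bibitem[Derksen and Weyman(2000)]{DW00}
H.~Derksen and J.~Weyman.
Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients.
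\emph{J. Amer. Math. Soc.} 13, 2000.

\bibitem[Derksen and Weyman(2002)]{DW02}
H.~Derksen and J.~Weyman.
On the Littlewood--Richardson polynomials.
\emph{J. Algebra} 255, 2002.

\bibitem[Derksen and Weyman(2011)]{DW11}
H.~Derksen and J.~Weyman.
The combinatorics of quiver representations.
\emph{Ann. Inst. Fourier} 61, 2011.

\bibitem[Dvir(1993)]{Dvir}
Y.~Dvir.
On the Kronecker product of $S_n$ characters.
\emph{J. Algebra} 154, 1993.

\bibitem[Fei(2019)]{Fei}
J.~Fei.
Cluster algebras, invariant theory, and Kronecker coefficients I.
\emph{Adv. Math.}, 2017; II, \emph{Adv. Math.}, 2019.

\bibitem[arXiv:2612.11653(2026)]{Forests}
Two-row Kronecker coefficients via Gaussian forests.
Preprint arXiv:2612.11653, 2026.

\bibitem[Hoskins(2014)]{Hoskins}
V.~Hoskins.
Stratifications associated to reductive group actions on affine spaces.
\emph{Q. J. Math.} 65, 2014.

\bibitem[Ikenmeyer et~al.(2017)]{IMW}
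C.~Ikenmeyer, K.~D. Mulmuley and M.~Walter.
On vanishing of Kronecker coefficients.
\emph{Comput. Complexity} 26, 2017.

\bibitem[Kempf(1978)]{Kempf}
G.~R. Kempf.
Instability in invariant theory.
\emph{Ann. of Math.} 108, 1978.

\bibitem[Klyachko(2004)]{Klyachko}
A.~Klyachko.
Quantum marginal problem and representations of the symmetric group.
arXiv:quant-ph/0409113, 2004.

\bibitem[Knutson and Tao(1999)]{KT}
A.~Knutson and T.~Tao.
The honeycomb model of $GL_n(\CC)$ tensor products I.
\emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem[Manivel(2015)]{Manivel}
L.~Manivel.
On the asymptotics of Kronecker coefficients.
\emph{J. Algebraic Combin.} 42, 2015.

\bibitem[Monical et~al.(2019)]{MTY}
C.~Monical, N.~Tokcan and A.~Yong.
Newton polytopes in algebraic combinatorics.
\emph{Selecta Math.} 25, 2019.

\bibitem[Mulmuley(2007)]{GCT6}
K.~D. Mulmuley.
Geometric complexity theory VI.
arXiv:0704.0229, 2007.

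\bibitem[Pak and Panova(2020)]{PP}
I.~Pak and G.~Panova.
Breaking down the reduced Kronecker coefficients.
\emph{C. R. Math. Acad. Sci. Paris} 358, 2020.

\bibitem[Panova and Zhao(2025)]{PZ}
G.~Panova and C.~Zhao.
The Newton polytope of the Kronecker product.
\emph{Combinatorial Theory} 5(3), 2025.

\bibitem[Ressayre(2019)]{Res19}
N.~Ressayre.
Horn inequalities for nonzero Kronecker coefficients.
\emph{Adv. Math.} 356, 2019.

\bibitem[Ressayre(2021)]{Res21}
N.~Ressayre.
Reductions for branching coefficients.
\emph{J. Lie Theory} 31, 2021.

\bibitem[Roth(2011)]{Roth}
M.~Roth.
Reduction rules for Littlewood--Richardson coefficients.
\emph{Int. Math. Res. Not.}, 2011.

\bibitem[Weist(2013)]{Weist}
T.~Weist.
Localization in quiver moduli spaces.
\emph{Represent. Theory} 17, 2013.

\end{thebibliography}

\end{document}
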